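# Driven Translocation of an Ideal Polymer Through a Long Nanopore: Exact Velocity and Distribution of Passage Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-driven translocation of a Rouse chain through a long nanopore in an impenetrable membrane is analyzed without assuming that the chain stays in equilibrium. We prove that, for long chains, monomers initially at distance $r$ from the pore cross it at the rate $v$ that solves $v+w=u\,e^{-r^2v^2/2}$. Here $u$ and $w$ are the forward and backward rate constants of the pore. If the pore friction is proportional to the pore length $M$, the constant velocity predicted by Slonkina and Kolomeisky holds only for chain lengths $N\ll M^2$. For $N\gg M^2$ the translocation time grows as $N^{3/2}$ and remains random. Its limiting distribution and the amplitude of its mean are obtained exactly, as is the whole crossover between the two regimes.

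## I. Introduction

Passage through a narrow pore is a basic step in the transport of nucleic acids and proteins, and it underlies nanopore sensing. Ionic current blockades measure the duration of single passages [1]. In $\alpha$-hemolysin, DNA strands longer than the pore move at a velocity that is nearly independent of their length [2]. In solid-state pores the passage time grows faster than linearly with length [3].

Theories of driven translocation follow two main directions. The first treats the number of translocated monomers as a particle diffusing in an equilibrium free energy [4]. Slonkina and Kolomeisky [5] extended this approach to a pore that holds $M$ monomers. For a chain of $N\gg M$ monomers they obtained a time proportional to $N-M$, and hence a constant velocity. The assumption of equilibrium outside the pore fails for sufficiently long chains [6].

The second direction describes the departure from equilibrium by scaling or closure assumptions. Grosberg, Nechaev, Tamm and Vasilyev [7] argued that an ideal chain is pulled in fold by fold, in a time of order $N^{3/2}$. They neglected the membrane and the translocated part of the chain. Sakaue [8] introduced tension propagation, and Saito and Sakaue [9] traced the spread of passage times to the initial conformation. The iso-flux theory [10–12] includes the pore and gives the waiting time of a monomer as the sum of a pore term and a chain term. To our knowledge, none of these driven laws has been proved from the stochastic motion of the beads.

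Here we give such a proof for the ideal chain, keeping thermal noise, the membrane, both arms of the chain and backward steps. The exponent $3/2$ and the role of the initial conformation were anticipated in Refs. [7–9]. The proof, the exact amplitude and limit law, and the crossover in pore length are new. Two mathematical precedents should be credited. Dembo and Tsai [13] found a similar integral of Brownian motion for a front that absorbs independent particles. Our treatment of the pore mouth uses the entropy method for hydrodynamic limits [14].

Section II defines the model and proves the results. Section III compares them with earlier theories and experiments, and Section IV summarizes.

## II. Model for Polymer Translocation

We consider the stage in which the pore is full. This is regime II of Ref. [5], which controls the passage of long chains. Of the $n=N-M$ monomers outside the pore, $s$ form the trans arm and $n-s$ form the cis arm, with $1\le s\le n-1$. We choose units in which $k_BT$, the diffusion constant of a bead and the variance of each component of a free bond all equal one.

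Each arm lies in a half-space $\mathbb H=\{z\ge0\}$ with origin $x_0=0$ at its pore mouth. An arm of $k$ beads has weight $\prod_{i=1}^kp(x_i-x_{i-1})$, where $p$ is the standard Gaussian density in three dimensions. By the Sparre Andersen theorem [15], its partition function is $Z_k=4^{-k}\binom{2k}{k}\ge1/(2\sqrt k)$. The beads obey the Rouse equations

$$dx_i=(x_{i+1}-2x_i+x_{i-1})\,dt+\sqrt2\,dW_i+e_z\,d\ell_i,\qquad x_{k+1}=x_k, \tag{1}$$

where $\ell_i$ reflects bead $i$ at the membrane.

Write $x$ for the cis arm and $y$ for the trans arm. A forward hop, $s\to s+1$, occurs at rate $u\rho(x)$, where

$$\rho(x)=\frac{p(x_2)}{p_2^+(x_2)}\le6,\qquad p_2^+(x)=\int_{\mathbb H}p(x')\,p(x-x')\,dx'. \tag{2}$$

We set $\rho=0$ for an arm of one bead. The hop removes $x_1$ and inserts a new first trans bead at $y'\in\mathbb H$, with density $p(y')p(y_1-y')/p_2^+(y_1)$. Thus $y'=y_1/2+\zeta$, where $\zeta$ is Gaussian conditioned on an event of probability at least $1/2$. Backward hops follow the same rule with the arms exchanged, at rate $w\rho(y)$. Here

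$$w=ue^{-f},$$

and $f>0$ is the fixed drop in chemical potential per monomer.

These rates satisfy detailed balance with respect to the law $\pi$ proportional to $e^{fs}$ times the weights of the two arms. The equilibrium mean of $\rho$ is $\kappa_k=Z_{k-1}/Z_k=2k/(2k-1)$ for $k\ge2$, and $\kappa_1=0$. Replacing $\rho$ by this mean gives a master equation with the large-$k$ free energy used for Gaussian chains in Ref. [5]. We do not make that replacement.

The pore enters through $u$. For friction proportional to pore length, $u=u_0/M$. We assume only that

$$C_0^{-1}n^{-1/2}\le u\le C_0$$

for some constant $C_0$. This covers all pore lengths $1\le M=O(\sqrt n)$.

The process starts from $\pi$ conditioned on $s=1$. Let $X_j=x_{j-s}$ be the position of cis bead $j>s$, and put $r_j=|X_j(0)|$. Let $\tau_k$ be the first time at which $s=k$. The translocation time is $\tau=\tau_{n-1}$.

**Theorem.** *Let $v(r)$ be the unique positive root of*

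$$v+w=u\,e^{-r^2v^2/2}. \tag{3}$$

*Then, as $n\to\infty$,*

$$n^{-3/2}\max_{k<n}\Big|\tau_k-\sum_{j=2}^k\frac1{v(r_j)}\Big|\to0\quad\text{in probability}, \tag{4}$$

*and every moment of $\tau/n^{3/2}$ stays bounded.*

Equation (3) has a simple interpretation. A chain drawn in at rate $v$ from distance $r$ takes the mean profile $r(1-e^{-vi})$. The tension at the pore is then $rv$, and it reduces the forward rate by the factor $e^{-r^2v^2/2}$. Subsections A–D give the proof.

Throughout, $C$ and $c$ are positive constants independent of $n$. An event is *overwhelming* if its failure probability decays faster than every power of $n$. We use the invariance principle for conditioned walks [16]: $X_{\lfloor\xi n\rfloor}(0)/\sqrt n$ converges in law, in the uniform norm, to a process $B(\xi)$. Its lateral part $B^\perp$ is planar Brownian motion, and its normal part is an independent Brownian meander.

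### A. Fluctuations outside the nanopore

Put $\Lambda=n^{4/5}$, $\Gamma=n^{2/5}\ln n$ and $s^*(t)=\max_{t'\le t}s(t')$.

Given the path of $s$, start an auxiliary walker on cis bead $j$ at time $t$ and run it backward in time. It steps to each neighboring label at rate one, except that steps beyond $n$ are suppressed. It is killed on stepping onto the current label $s$. If it occupies a bead at the moment that bead was inserted, it is killed or pushed to the next bead, each with probability $1/2$. Let $h_j(t)$ be its probability of surviving to time zero.

**Lemma 1.** *With overwhelming probability, the following hold for all $t\le n^{3/2}\ln^2n$. Every trans bead lies within $C\Gamma$ of the pore, and*

$$|X_j(t)-h_j(t)X_j(0)|\le C\Gamma\qquad(j>s(t)). \tag{5}$$

*Also $h_j\le1/n$ for $j<s^*-\Lambda$, and $h_j\ge1-1/n$ for $j>s^*+\Lambda$.*

*Proof.* Let $G$ be a free Rouse chain of $n$ beads, driven by the same noise, with $G(0)=0$. It is Gaussian, with variance at most $C(\sqrt t+t/n)$ per bead. With overwhelming probability, $|G_j(t)|\le\Gamma$ for all $j$ and $t$, and $|\zeta|\le\Gamma$ at all insertions.

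Let $\bar X$ start from $X(0)$ and evolve without noise or wall, using the same hops with $\zeta=0$. Apart from the wall term, $E=X-\bar X-G$ solves the discrete heat equation with boundary value $-G_s$. By the maximum principle, each component of $E$ stays in $[-5\Gamma,5\Gamma]$, because neither insertions nor the wall can take it outside:

- An inserted bead has a component of size at most $(5\Gamma+\Gamma)/2+2\Gamma=5\Gamma$.
- The wall only raises $E_j^z$, and only when $E_j^z=-\bar X_j^z-G_j^z\le\Gamma$.

The same argument applies to the trans arm. Its noiseless version never exceeds $|y_1(0)|$, which is overwhelmingly below $\Gamma$.

Now $\bar X_j(t)$ is the mean of $X(0)$ at the walker's final label, with killed walkers contributing zero. A walker survives more than $\ln^2n$ pushes with probability at most $2^{-\ln^2n}$. Its ordinary steps overwhelmingly move it by less than $\Lambda/2$. So, up to a superpolynomially small probability, it is not displaced by $\Lambda$ while alive. This proves the bounds on $h_j$.

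Finally, with overwhelming probability,

$$\max_jr_j\le\sqrt n\ln n,\qquad |X_i(0)-X_j(0)|\le C\Gamma\quad\text{for }|i-j|\le2\Lambda. \tag{6}$$

Indeed, these bounds are overwhelming for a free walk, and the wall constraint has probability at least $1/(2\sqrt n)$. Equation (5) follows. ∎

### B. Local equilibrium at the pore mouths

For a probability law $\nu=g^2\pi$, define the Dirichlet form

$$D=D(\nu)=\Big\langle\sum_{\rm beads}|\nabla_ig|^2\Big\rangle_\pi+\frac12\Big\langle\sum_{\rm hops}{\rm rate}\cdot(g'-g)^2\Big\rangle_\pi ,$$

where $g'$ is the value after the hop. For an arm of $k$ beads, define the tension on scale $l$ as $\sigma_l=x_l/l$ if $l\le k$, and $\sigma_l=0$ otherwise.

**Lemma 2.** *For either arm, every $\nu$, and $1\le l\le L$:*

*(a) $\langle|\sigma_l-\sigma_L|^2\rangle_\nu\le C(l^{-2/3}+LD)$.*

*(b) If $|\chi|\le1$ and $\chi$ does not depend on the positions of the first $L-1$ beads of the arm, then*
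$$\big|\langle\chi\,(\rho-\kappa_ke^{-|\sigma_L|^2/2})\rangle_\nu\big|\le\delta_L+C\sqrt{LD},\qquad\text{where }\delta_L\to0\text{ as }L\to\infty.$$

*(c) Each lateral component satisfies $|\langle x_1^\perp-\sigma_L^\perp\rangle_\nu|\le2\sqrt{LD}$.*

*(d) If a function $A$ of a hop changes sign under reversal of the hop, and $J_A=\sum{\rm rate}\cdot A$, then $\langle J_A\rangle_\nu^2\le2D\,\langle\sum{\rm rate}\cdot A^2\rangle_\nu$.*

*Proof.* In (a)–(c) we work at fixed $s$ and then average over $s$.

(a) Condition on the other arm and on the beads $i\ge m$. The equilibrium law $\mu$ of the first $m-1$ beads is a Gaussian bridge restricted to a convex set. Its energy has Hessian at least $c/m^2$. The Bakry–Émery logarithmic Sobolev inequality [17] therefore bounds the mean conditional entropy of $\nu$ relative to $\mu$ by $Cm^2D$.

By cyclic symmetry, a free bridge stays above its chord with probability $1/m$ [15]. So $\mu$ has density at most $m$ relative to the free bridge. The entropy of $\nu$ relative to the free bridge is then at most $Cm^2D+\ln m$.

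For $m/2\le l\le m$, the free bridge makes $\sigma_l-\sigma_m$ a centered Gaussian with variance at most $1/l$ per component. The entropy inequality gives

$$\langle|\sigma_l-\sigma_m|^2\rangle_\nu\le C\big(mD+m^{-1}\ln2m\big). \tag{7}$$

Comparing the whole arm with a free walk gives the same bound for $\langle|\sigma_k|^2\rangle_\nu$, with $m=k$. Adding the $L^2$ norms along $l,2l,4l,\dots,\min(k,L)$ proves (a).

(b) Take $l=\lceil\sqrt L\rceil$. By the entropy bound above and Pinsker's inequality, we may replace $\rho$ by its conditional equilibrium mean at a cost $Cl\sqrt D$. If $k<l$, we average over the whole arm and obtain $\kappa_k$, as required.

Otherwise we condition on the beads $i\ge l$. By Eq. (2), the mean is $Q_l(x_l)=Z_{l-1}(x_l)/Z_l(x_l)$, where $Z_l(x)$ is the weight of $l$-bond paths in $\mathbb H$ ending at $x$. In view of (a), it suffices to prove

$$\sup_{x\in\mathbb H}\big|Q_l(x)-e^{-|x|^2/2l^2}\big|\to0. \tag{8}$$

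Write $Z_l(x)=p_l(x)q_l(z)$. Here $p_l$ is the free Gaussian propagator, and $q_l$ is the probability that the bridge stays in $\mathbb H$. Uniformly in $x$,

$$p_{l-1}/p_l=e^{-|x|^2/2l^2}+O(1/l).$$

On $z\ge0$ the function $q_l$ is nondecreasing, lies in $[1/l,1]$, and is log-concave by Prékopa's theorem [18]. Hence $0\le(\ln q_l)'\le(\ln l)/z$. Moreover, $q_l(z)$ is the average of $q_{l-1}(z')1_{z'\ge0}$ over a Gaussian $z'$ with mean $z(1-1/l)$ and variance less than one. These facts give $q_l/q_{l-1}\to1$ uniformly for $z\ge l^{1/4}$, which proves (8) in that range.

For general $x$, $Q_l(x)$ is the $\mu$-mean of $Q_j(x_j)\le6$, with $j=\lceil l/2\rceil$. The density of the height $z_j$ on $[0,\infty)$ is a centered Gaussian of variance at least $l/5$, multiplied by a nondecreasing function. Hence $\mu(z_j<l^{1/4})\le Cl^{-1/4}$. Also $\sigma_j-\sigma_l\to0$ in $L^2(\mu)$, by (7) with $D=0$. This completes the proof of (8).

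(c) Let $F_i$ be the spring force on bead $i$. Then $x_1-\sigma_L=-\sum_i\alpha_iF_i$, where $\alpha_i=(1-i/L)_+$ if $k\ge L$ and $\alpha_i=1$ if $k<L$. In a lateral direction, integration by parts gives $\langle F_i\rangle_\nu=-2\langle g\nabla_ig\rangle_\pi$. Apply the Cauchy–Schwarz inequality with $\sum\alpha_i^2\le L$.

(d) Detailed balance gives $\langle J_A\rangle_\nu=\frac12\langle\sum{\rm rate}\cdot A\,(g-g')(g+g')\rangle_\pi$. Apply the Cauchy–Schwarz inequality again. ∎

To pass from these static bounds to the dynamics we use the Feynman–Kac bound [14]. The semigroup weighted by $\exp\int_0^tV$ has norm on $L^2(\pi)$ at most

$$\exp\Big(t\sup_\nu\big[\langle V\rangle_\nu-D(\nu)\big]\Big). \tag{9}$$

The bounds on $Z_k$ also give

$$\pi(s\le k)/\pi(s=1)\le4n^{3/2}e^{fk}. \tag{10}$$

Fix $K$, put $H=Kn^{3/2}$, and divide $[0,H]$ into blocks $[t_i,t_{i+1}]$ of length $n^{3/5}$.

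**Lemma 3.** *If $|\langle V\rangle_\nu|\le\varepsilon(1+\sqrt nD)$ for all $\nu$, then, with probability at least $1-e^{-n}$,*
$$\sum_i\Big|\int_{t_i}^{t_{i+1}}V\,dt\Big|\le C_K\,\varepsilon n^{3/2}.$$

*Proof.* Choose a sign on each block and apply (9) to $\pm V/(\varepsilon\sqrt n)$. Under $\pi$, the exponential moment is at most $e^{Kn}$. Apply Markov's inequality and sum over the $e^{o(n)}$ choices of signs. By (10), the initial law has density at most $4n^{3/2}e^{fn}$ relative to $\pi$. ∎

We call $V$ *negligible* if this hypothesis holds with $\varepsilon\to0$. On the event of Lemma 1, the negligible functions used below are $O(\sqrt n\ln n)$. A single block therefore contributes $o(H)$, and their integrals are $o(H)$ uniformly over subintervals of $[0,H]$.

Next we express the balance of forward and backward hops. Define

$$a_0=0,\qquad a_s=1+e^{-f}\kappa_sa_{s-1}.$$

This sequence is bounded and converges to $a_\infty=1/(1-e^{-f})$. Write $\sigma$ and $\sigma'$ for $\sigma_L$ on the cis and trans arms. Let $\chi(\sigma)$ be bounded, with $(1+|\sigma|)|\nabla\chi|$ bounded.

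Assign to a forward hop from $s$ the value $A=a_s\chi(\sigma^+)$, where $\sigma^+=(1+1/L)\sigma_{L+1}$ is the cis tension after the hop. Assign $-A$ to its reverse. Then

$$J_A/u=a_s\chi(\sigma^+)\rho(x)-e^{-f}a_{s-1}\chi(\sigma)\rho(y).$$

Lemma 2(d) bounds the mean of this expression by $C\sqrt{D/u}$. Use (a) to replace $\sigma^+$ by $\sigma$, and (b) on each arm. After enlarging $\delta_L$, we obtain

$$|\langle V_\chi\rangle_\nu|\le C\big(\delta_L+\sqrt{LD}+\sqrt{D/u}\,\big),\qquad V_\chi=\chi(\sigma)\Big[a_s\kappa_{n-s}e^{-|\sigma|^2/2}-(a_s-1)e^{-|\sigma'|^2/2}\Big]. \tag{11}$$

For $s\le n-2$, the bracket is at least $1-a_s|\sigma|^2/2$.

**Lemma 4.** *Let $n$ be large and $R\ge\sqrt n$. The probability that $\tau_k>t$ and all cis beads remain within $R$ of the pore during $[0,t]$ is at most $4n^{3/2}e^{fk-ct/R}$. For $R\ge n$ the confinement condition can be dropped.*

*Proof.* Take $\chi=1$ and $L=\lceil C_1R\rceil$, with $C_1^2>\max_sa_s$. Let $\Omega$ be the set of states with $s<k$ and all cis beads within $R$. On $\Omega$ we have $V_1\ge1/2$. If $R\ge n$, then $\sigma=0$ and confinement is unnecessary.

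Equation (11) gives $\langle V_1\rangle_\nu\le1/4+CRD$. Apply (9) to $V_1/(CR)$, between two copies of the indicator of $\Omega$. The stationary probability of remaining in $\Omega$ is then at most $\pi(\Omega)e^{-t/(4CR)}$. Now use (10). ∎

Let $R_0=\max_jr_j$. It is a $\sqrt n$-Lipschitz function of the bonds, whose law is a standard Gaussian restricted to a convex set. Gaussian concentration [17] and the invariance principle show that $R_0/\sqrt n$ has bounded moments.

By Lemma 1, the cis beads stay within $R_0+C\Gamma$. For large $K\le\ln^2n$, Lemma 4 therefore gives

$$\Pr(\tau>Kn^{3/2})\le\Pr(R_0>cK\sqrt n)+\text{a superpolynomially small term}.$$

For $t\ge Cn^2$ it gives $\Pr(\tau>t)\le e^{-ct/n}$. These two bounds prove the moment statement of the Theorem.

It remains to prove (4). We may restrict to the event $R_0\le K_1\sqrt n$ and let $K_1\to\infty$ at the end. On this event Lemma 4 gives, for each fixed $\delta\in(0,1]$ and outside an event of vanishing probability,

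$$\tau_k\le CK_1\delta\,n^{3/2}\qquad(k\le\delta n). \tag{12}$$

In particular, we can choose $K$ so that $\tau\le H$.

From now on $L=\lfloor n^{9/20}\rfloor$, so that $\Gamma\ll L\ll\sqrt n$, and error terms are understood in probability. Lemma 1 gives

$$\sigma'=o(1),\qquad \sigma=\frac{h_{s+L}}{L}\,X_{s+L}(0)+o(1)\quad\text{if }n-s\ge L. \tag{13}$$

Passing to subsequences, we may assume that $u\sqrt n\to U\in(0,\infty]$. For $u=u_0/M$, the cases $U=\infty$ and $U<\infty$ correspond to $N\gg M^2$ and $N\sim M^2$.

### C. Polymers with sizes $N\gg M^2$

Here $U=\infty$, so every $V_\chi$ in (11) is negligible. We first find the tension and then use the balance of forces.

Choose $\chi\ge0$ equal to one for $|\sigma|\le\eta$ and zero for $|\sigma|\ge2\eta$. For small fixed $\eta$, the bracket in (11) is at least $1/2$ on the support of $\chi$. Hence, before $\tau$, we have $|\sigma|\le\eta$ only for a total time $o(H)$. At all other times $n-s\ge L$, and Lemma 1 and (13) force $s+L\ge s^*-\Lambda$.

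At such times after $\tau_{\lfloor\delta n\rfloor}$, both arms are long. The bracket then equals $a_\infty\chi_0(\sigma)+o(1)$, where $\chi_0=e^{-|\sigma|^2/2}-e^{-f}$. Taking $\chi=\chi_0$ shows that the integral of $\chi_0^2$ over $[\tau_{\lfloor\delta n\rfloor},\tau]$ is $o(H)$. This fixes the magnitude of $\sigma$, while (13) and (6) fix its direction. Thus, on that interval and apart from a total time $o(H)$,

$$\sigma=\sqrt{2f}\;X_{s^*}(0)/r_{s^*}+o(1). \tag{14}$$

The exceptional times contribute $o(H)$ to $\int\sigma\,dt$. To see this, note that Lemmas 2(a) and 3 give $\int_0^H|\sigma-\sigma_{\lfloor\sqrt n\rfloor}|^2dt=O(H)$, while $\sigma_{\lfloor\sqrt n\rfloor}$ is bounded by Lemma 1. The Cauchy–Schwarz inequality then applies.

Now consider $\Pi=\sum_{j>s}X_j^\perp$. The membrane exerts no lateral force, so $\Pi$ changes in three ways.

1. The noise contributes $O(\sqrt{nH})=o(H)$.

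2. The springs contribute $-\int x_1^\perp dt$. By Lemma 2(c), $x_1^\perp-\sigma^\perp$ is negligible.

3. Each hop adds or subtracts the lateral position of one bead. This increment $A$ changes sign under reversal. Set it to zero if some cis bead, before or after the hop, is farther than $R=2\sqrt n\ln n$ from the pore. By Lemma 1 and (6), this does not alter the sum of the increments. The martingale part of that sum is $O(R\sqrt H)=o(H)$.

   For the compensator, $\sum{\rm rate}\cdot A^2$ is at most $C(1+|x_1|^2)$ and vanishes outside the confinement. Lemma 2(a), with scales $1$ and $\lfloor\sqrt n\rfloor$, bounds its mean by $C(\ln^2n+\sqrt nD)$. Lemma 2(d) then gives $|\langle J_A\rangle_\nu|\le Cn^{-1/4}\ln n\,(1+\sqrt nD)$. So $J_A$ is negligible.

Consequently $\Pi(0)-\Pi(t)=\int_0^t\sigma^\perp dt'+o(H)$. At time $\tau_k$, Lemma 1 also gives

$$\Pi(0)-\Pi(\tau_k)=\sum_{j=2}^kX_j^\perp(0)+O(n\Gamma+\Lambda R).$$

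Combining these relations with (14), we obtain, uniformly in $\delta n\le k<k'\le n-1$,

$$\sum_{k<j\le k'}X_j^\perp(0)=\sqrt{2f}\sum_{k\le j<k'}(\tau_{j+1}-\tau_j)\frac{X_j^\perp(0)}{r_j}+o(H). \tag{15}$$

Place the mass $(\tau_{j+1}-\tau_j)/n^{3/2}$ at the point $j/n$. These measures are tight by (12). Let $d\theta$ be any subsequential limit, taken jointly with the rescaled initial arm. Equation (15) becomes

$$B^\perp d\xi=\sqrt{2f}\,\frac{B^\perp}{|B|}\,d\theta\qquad\text{on }(0,1].$$

Planar Brownian motion never returns to the origin, and (12) excludes an atom of $d\theta$ at zero. Hence $d\theta=|B|\,d\xi/\sqrt{2f}$. This limit has no atoms, so the distribution functions converge uniformly.

Finally, Eq. (3) reads $rv=\sqrt{2f-2\ln(1+v/w)}$. Since $w\sqrt n\to\infty$, it gives $1/v(r)=r/\sqrt{2f}+o(\sqrt n)$ uniformly for $r\le K_1\sqrt n$. This proves (4) for $U=\infty$.

### D. Polymers with sizes $N\sim M^2$

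Here $U<\infty$, and hops are rare. With overwhelming probability, each block contains at most $n^{1/5}$ of them.

The process $s-\int[u\rho(x)-w\rho(y)]\,dt$ is a martingale. The absolute values of its block increments have total mean $O(n^{9/10}n^{1/20})=o(n)$. By Lemmas 2(b) and 3 and Eq. (13), the blocks in which $s\ge\delta n$ satisfy

$$s(t_{i+1})-s(t_i)=\int_{t_i}^{t_{i+1}}\big(u\kappa_{n-s}e^{-|\sigma|^2/2}-w\big)dt+e_i,\qquad\sum_i|e_i|=o(n). \tag{16}$$

We need one estimate for the unconstrained displacement $S(\theta)$ of the walker. Let $v$ be of order $n^{-1/2}$, let $d=L(1+o(1))$, and put $t_*=n^{6/5}$. Then, for $t_*\le\theta_1\le\infty$,

$$\Pr\big(d+S(\theta)+v\theta>0\text{ for all }\theta\le\theta_1\big)=(1+o(1))\,vL. \tag{17}$$

To prove this, choose $\lambda>0$ with $2(\cosh\lambda-1)=\lambda v$, so that $\lambda=v(1+o(1))$. The martingale $e^{-\lambda(S+v\theta)}$ places the probability of ever violating the condition between $e^{-\lambda(d+1)}$ and $e^{-\lambda d}$. Its square root is a supermartingale, which bounds the probability of a violation after $t_*$ by $e^{-cv^2t_*}$.

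Fix $2\delta<\xi<\xi'\le1$. Put $k=\lfloor\xi n\rfloor$ and $k'=\min(\lfloor\xi'n\rfloor,n-1)$. Let $r_+$ and $r_-$ be the largest and smallest values of $r_j$ for $k-\delta n\le j\le k'+\delta n$. Fix a small $\eta>0$. Below we consider blocks between $\tau_k$ and $\tau_{k'}$.

*The chain cannot move too slowly.* Set $v=(1-\eta)v(r_+)$ and $Y=s-v(t-\tau_k)$. Within a block, $Y$ varies by at most $2n^{1/5}$.

Consider a block that starts after $\tau_k+t_*$ and at whose end $Y$ is below all its earlier grid values since $\tau_k$. Suppose that $s\ge k-\delta n$ so far. For $t$ in this block and $t-t_*\le t'\le t$,

$$s(t')\ge s(t)-v(t-t')-4n^{1/5}.$$

A surviving walker stays above $s(t')$. Except with superpolynomially small probability, its displacement is at most $S+\ln^2n$. So (17) gives $h_{s+L}\le(1+o(1))vL$, and (13) gives $|\sigma|\le vr_++o(1)$. The last bound also holds when $n-s<L$, since then $\sigma=0$.

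The function $ue^{-r^2v^2/2}-w-v$ has slope at most $-1$ in $v$. Because $v$ is below $v(r_+)$ by a fixed factor, the integrand in (16) exceeds $v$. The running minimum of $Y$ on the grid therefore falls by at most $|e_i|$ in this block.

The initial interval of length $t_*$ costs only $O(n^{4/5})$, so the total fall is $o(n)$. In particular, $s$ never retreats to $k-\delta n$, and

$$\tau_{k'}-\tau_k\le\frac{k'-k}{(1-\eta)v(r_+)}+o(H). \tag{18}$$

*The chain cannot move too fast.* Suppose $\xi'<1$, and now set $v=(1+\eta)v(r_-)$ in the definition of $Y$. Consider a block at whose end $Y$ exceeds both $k+2\Lambda$ and all its earlier grid values since $\tau_k$. For $t$ in this block,

$$s(t')\le s(t)-v(t-t')+4n^{1/5}\quad(\tau_k\le t'\le t),\qquad s(t')<s(t)-\Lambda\quad(t'\le\tau_k).$$

A walker that stays above this line, and moves by less than $\Lambda$, is never killed, pushed or reflected. So (17) gives $h_{s+L}\ge(1-o(1))vL$, and (13) gives $|\sigma|\ge vr_--o(1)$.

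The integrand in (16) is now below $v$. Thus $Y$ never exceeds $k+o(n)$, and

$$\tau_{k'}-\tau_k\ge\frac{k'-k}{(1+\eta)v(r_-)}-o(H). \tag{19}$$

Sum (18) and (19) over a partition of $[0,1]$. Use (12) on the first cell and only (18) on the last. The rescaled initial arm is asymptotically equicontinuous. Letting $\eta$, $\delta$ and the mesh tend to zero gives (4) and completes the proof of the Theorem. ∎

### E. Distribution and mean of the translocation time

The Theorem and the invariance principle give the following result.

**Corollary.** *If $u\sqrt n\to U\in(0,\infty]$, then, in law and with convergence of all moments,*

$$\frac{\tau}{n^{3/2}}\to\int_0^1\frac{d\xi}{\tilde v(|B(\xi)|)}. \tag{20}$$

*For finite $U$, $\tilde v(b)$ is the positive root of $\tilde v+Ue^{-f}=Ue^{-b^2\tilde v^2/2}$. For $U=\infty$, $\tilde v(b)=\sqrt{2f}/b$.*

The mean can be evaluated in both limits. A meander is a three-dimensional Bessel bridge with a Rayleigh-distributed endpoint [19]. By rotational invariance, $|B|$ therefore has the law of the norm of a vector with five independent components: four Brownian motions and one Brownian bridge.

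It follows that $|B(\xi)|$ is distributed as $\sqrt\xi\,\chi_5\sqrt{1-\xi\omega^2}$. Here $\chi_5$ is the norm of a five-dimensional standard Gaussian, with mean $8\sqrt2/(3\sqrt\pi)$. The independent variable $\omega$ has density $\frac34(1-\omega^2)$ on $[-1,1]$. Substituting $y=|\omega|\sqrt\xi$ gives

$$\int_0^1\langle|B|\rangle\,d\xi=\frac{8\sqrt2}{3\sqrt\pi}\int_0^1\Big[\tfrac32(1-y^2)^{3/2}+3y^2\sqrt{1-y^2}\,\ln y\Big]dy=\frac{\sqrt{2\pi}}8(7-4\ln2).$$

For $U=\infty$ we obtain

$$\langle\tau\rangle\simeq\frac{\sqrt\pi}{8}(7-4\ln2)\,\frac{n^{3/2}}{\sqrt f}\approx0.937\,\frac{(N-M)^{3/2}}{\sqrt f}. \tag{21}$$

For the opposite limit, Eq. (3) gives

$$0\le\frac1v-\frac1{u-w}=\frac{u\,(1-e^{-r^2v^2/2})}{v\,(u-w)}\le\frac{ur^2}2,$$

and the upper bound is asymptotically attained as $ur\to0$. Also $\int_0^1\langle|B|^2\rangle d\xi=\int_0^1(5\xi-\xi^2)\,d\xi=13/6$. Taking $n\to\infty$ first and then $U\to0$, dominated convergence yields

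$$\langle\tau\rangle\simeq\frac n{u-w}\Big[1+\frac{13}{12}\,u(u-w)\,n+\cdots\Big]. \tag{22}$$

## III. Comparison with Earlier Theories and Experiments

The first term of (22) is the constant-velocity law of Ref. [5], with their drift $u_2|\Delta\mu_3|/k_BT$ identified with $u-w$. The second term shows that this law holds for

$$n\ll n_\times=\frac1{u(u-w)}=\frac{M^2}{u_0^2(1-e^{-f})}.$$

Above $n_\times$, the average velocity decreases as $n^{-1/2}$ and becomes independent of the pore friction. The limit in (20) is random for every $U>0$, so the relative spread of passage times does not vanish. In the master equation of Ref. [5] at fixed bias, it does.

Equation (21) confirms the exponent of Ref. [7] and supplies its amplitude. Their pulling force corresponds to the tension $\sqrt{2f}$. Reference [7] allowed for logarithmic factors due to the membrane, and (21) shows that there are none. Equation (4) proves, for this model, the proposal of Ref. [9] that the initial conformation determines the passage time.

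The iso-flux waiting time is linear in $r$ [12], so it predicts a correction of order $n^{3/2}$ to the pore-dominated time of an ideal chain. Equation (3) is not additive in this way, and the first correction in (22) is of order $un^2$. This does not contradict the iso-flux formula for strongly stretched chains of limited extensibility. It shows that additivity fails for chains with Gaussian elasticity.

A rough estimate connects these results with experiment. The fit of Ref. [5] to the $\alpha$-hemolysin data [2] gives a drift of $7\times10^4$ monomers per second. Assuming a monomer relaxation time of order $10^{-10}$ s, we find $n_\times\sim10^{10}$. The observed constant velocity is thus what (22) predicts for such a slow pore. Superlinear times require much faster pores, in qualitative agreement with Ref. [3]. A quantitative comparison with those data would require hydrodynamic interactions and excluded volume.

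## IV. Summary and Conclusions

Driven translocation of an ideal Rouse chain has been solved to leading order in chain length, at any fixed bias and for pores up to lengths of order $\sqrt N$. The relation (3) determines the translocation coordinate throughout the passage from the initial conformation. It contains both the constant-velocity regime and the $N^{3/2}$ regime, and it yields the limit law (20) and the mean times (21) and (22).

Several effects lie outside the proof. We have omitted excluded volume, finite extensibility, hydrodynamic interactions, and the filling and emptying of the pore. As in Ref. [5], the pore interior is represented by rate constants. The form of the crossover (3) belongs to the hopping rule (2), and other microscopic rules may modify it. We have not determined the rate of convergence in $N$.
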